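\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Kb}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tb}{\mathbf{b}}
\newcommand{\thh}{\mathbf{h}}
\newcommand{\tk}{\mathbf{k}}
\newcommand{\tm}{\mathbf{m}}
\newcommand{\tp}{\mathbf{p}}
\newcommand{\tq}{\mathbf{q}}
\newcommand{\wL}{\mathbf{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Freeness of Hadamard products]
{On the freeness of Hadamard products of Hopf monoids}
\author{Claude}
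\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16T30; Secondary 18M80}
\keywords{Species; Hopf monoid; Hadamard product; free monoid; Boolean transform}

\begin{abstract}
Aguiar and Mahajan showed that the Hadamard product of a connected Hopf
monoid in species with a free one is free as a monoid. Their proof deforms
the coproduct and then invokes the rigidity theorem of Loday and Ronco.
We give a direct proof, valid over any field and for all values of the
braiding parameters.

A set composition determines a chain of cuts, and hence a chain of kernels
of coproducts. Each kernel splits off from the previous one because the
coproduct is a left inverse of the product. This splitting yields the
theorem together with an explicit basis. It also yields the known basis for
a product of two free monoids, and the nonnegativity of the Boolean
transform of the dimension sequence of a connected Hopf monoid.
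\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A Hopf monoid in Joyal's category of species~\cite{Joy} records how labeled
structures of some kind are merged and broken apart. Putting structures of
two kinds on the same set of labels gives a new Hopf monoid, the Hadamard
product. Aguiar and Mahajan proved that this product is free as a monoid
whenever one factor is connected and the other is free
\cite[Theorem~3.2]{AM14}. Their theorem accounts for the freeness of several
Hopf algebras in combinatorics, and it contains an earlier result of
Livernet~\cite[Theorem~4.2.2]{Liv}. Section~\ref{s:hopf} sets up the
notions involved.

The proof in~\cite{AM14} replaces the coproduct of the free factor by
deconcatenation. The Hadamard product then becomes a $0$-Hopf monoid, and
the work is done by a structure theorem for such objects
\cite[Theorem~11.49]{AM10}, adapted from Loday and
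Ronco~\cite[Theorem~2.6]{LR}. That theorem rests on a projection onto the
primitive elements, defined by an alternating series of convolution powers.
Foissy~\cite[Section~1.2]{Foi} gave another treatment of the projection,
through the antipode.

Section~\ref{s:freeness} contains a proof which needs neither the
deformation nor the structure theorem nor the projection. It takes place in
the connected factor $\thh$ alone. Given a composition of a set $I$, we
filter $\thh[I]$ by asking that the coproducts along the first few cuts
vanish. Each step of the filtration splits, for the reason that a linear
map with a right inverse does (Lemma~\ref{l:split}). The resulting
decomposition says that a first factor can be taken off the elements of the
Hadamard product in a unique way, and freeness follows
(Theorems~\ref{t:basis} and~\ref{t:freeness}). The argument uses
coassociativity and a single case of the compatibility axiom, in which the
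braiding does not appear. It is compared with earlier work in
Section~\ref{ss:comparison}.

Two further results of~\cite{AM14} are read off from the same decomposition
in Section~\ref{s:cons}: the basis for a Hadamard product of two free
monoids, and the nonnegativity of the Boolean transform of the dimension
sequence. Results of~\cite{AM14} are numbered as in the arXiv version.

\section{Hopf monoids and free monoids}\label{s:hopf}

This section fixes notation and proves two routine facts, so that the proof
of the main theorem relies on definitions only. The general theory may be
found in~\cite[Chapters~8, 9 and~11]{AM10}. Vector spaces are over an
arbitrary field $\Kb$ and may have infinite dimension.

\subsection{Connected Hopf monoids}\label{ss:hopf}

A \emph{species} $\thh$ is a functor $I\mapsto\thh[I]$ from finite sets and
bijections to vector spaces. It is \emph{positive} if $\thh[\emptyset]=0$
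and \emph{connected} if $\dim\thh[\emptyset]=1$. A \emph{monoid} has an
associative product with a unit $1\in\thh[\emptyset]$, and a
\emph{comonoid} has a coassociative coproduct with a counit
$\epsilon:\thh[\emptyset]\to\Kb$. Their components are linear maps
\[
\mu_{S,T}:\thh[S]\otimes\thh[T]\to\thh[I]
\qand
\Delta_{S,T}:\thh[I]\to\thh[S]\otimes\thh[T],
\]
indexed by the decompositions $I=S\sqcup T$ and natural with respect to
bijections. We write $xy$ for $\mu_{S,T}(x\otimes y)$.

Below, $A,B,C,D$ are pairwise disjoint finite sets. Coassociativity reads
\begin{equation}\label{e:coass}
(\Delta_{A,B}\otimes\id)\,\Delta_{A\cup B,C}
=(\id\otimes\Delta_{B,C})\,\Delta_{A,B\cup C}.
\end{equation}
Let $p\in\Kb$. A \emph{$p$-bimonoid} is a monoid and a comonoid in which
$\epsilon$ is a morphism of algebras,
$\Delta_{\emptyset,\emptyset}(1)=1\otimes1$, and
\begin{multline}\label{e:compat}
\Delta_{A\cup C,B\cup D}\,\mu_{A\cup B,C\cup D}\\
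=p^{\abs{B}\abs{C}}\,(\mu_{A,C}\otimes\mu_{B,D})
(\id\otimes\tau\otimes\id)(\Delta_{A,B}\otimes\Delta_{C,D}).
\end{multline}
Here $\tau$ exchanges two tensor factors, and $0^0=1$. It is a
\emph{$p$-Hopf monoid} if its identity map is invertible for the
convolution product $f*g=\mu(f\otimes g)\Delta$.

Suppose that $\thh$ is a connected $p$-bimonoid. By counitality,
$\Delta_{I,\emptyset}(x)=x\otimes1$ and
$\Delta_{\emptyset,I}(x)=1\otimes x$. Taking $C=\emptyset$
in~\eqref{e:compat}, and then renaming $D$ as $C$, gives
\begin{equation}\label{e:linear}
\Delta_{A,B\cup C}\,\mu_{A\cup B,C}
=(\id\otimes\mu_{B,C})(\Delta_{A,B}\otimes\id).
\end{equation}
For $B=\emptyset$, this becomes
\begin{equation}\label{e:inverse}
\Delta_{A,C}\,\mu_{A,C}=\id.
\end{equation}

\subsection{A criterion for freeness}\label{ss:free}

We write $F\vDash I$ when $F=(I_1,\dots,I_r)$ is a \emph{composition} of
$I$, that is, a list of disjoint nonempty sets with union $I$. The empty
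list is the only composition of $\emptyset$. For a positive species $\tq$,
let
\[
\tq(F):=\tq[I_1]\otimes\dots\otimes\tq[I_r]
\qand
\Tc(\tq)[I]:=\bigoplus_{F\vDash I}\tq(F).
\]
If $G\cdot H$ denotes the concatenation of two compositions of disjoint
sets, the identifications $\tq(G)\otimes\tq(H)\cong\tq(G\cdot H)$ make
$\Tc(\tq)$ a connected monoid. As in~\cite{AM14}, a monoid is \emph{free},
with \emph{basis} $\tq$, if it is isomorphic to $\Tc(\tq)$ for a positive
species $\tq$.

The next criterion is familiar for graded algebras; compare
\cite[Chapter~2]{Coh}.

\begin{lemma}\label{l:criterion}
Let $\tm$ be a connected monoid and $\tb$ a positive subspecies of $\tm$.
Suppose that, for every nonempty $I$, the product gives an isomorphism
\begin{equation}\label{e:first}
\bigoplus_{I=S\sqcup T,\ S\neq\emptyset}\tb[S]\otimes\tm[T]
\longrightarrow\tm[I].
\end{equation}
Then $\tm$ is free with basis $\tb$.
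\end{lemma}

\begin{proof}
Let $\varphi:\Tc(\tb)\to\tm$ be the morphism of monoids which sends
$x_1\otimes\dots\otimes x_r$ to $x_1\cdots x_r$. It is bijective on the
empty set. For nonempty $I$, separating the first block identifies
$\Tc(\tb)[I]$ with the direct sum of the spaces
$\tb[S]\otimes\Tc(\tb)[T]$, $S\neq\emptyset$. Then $\varphi_I$ is the
direct sum of the maps $\id\otimes\varphi_T$, followed by~\eqref{e:first}.
Hence it is bijective, by induction on $\abs{I}$.
\end{proof}

\subsection{The Hadamard product}\label{ss:hadamard}

The \emph{Hadamard product} $\thh\times\tk$ has components
$\thh[I]\otimes\tk[I]$. Products, coproducts, units and counits are defined
on it factor by factor; for instance,
$(x\otimes v)(y\otimes w)=xy\otimes vw$. The following is known
from~\cite[Corollary~9.6]{AM10}, and the series used in the proof is
Takeuchi's~\cite{Tak}.

\begin{proposition}\label{p:hadamard}
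If $\thh$ is a connected $p$-bimonoid and $\tk$ is a connected
$q$-bimonoid, then $\thh\times\tk$ is a connected $pq$-Hopf monoid.
\end{proposition}

\begin{proof}
Connectedness is clear. Each bimonoid axiom for $\thh\times\tk$ is the
tensor product of that axiom for $\thh$ and for $\tk$;
in~\eqref{e:compat}, the two scalars multiply to $(pq)^{\abs{B}\abs{C}}$.
Let $u$ be the unit for convolution. Since $u-\id$ is zero on the empty
set, $(u-\id)^{*n}$ is zero on sets with fewer than $n$ elements. Thus
$\sum_{n\geq0}(u-\id)^{*n}$ is defined, and it is inverse to $\id$.
\end{proof}

\section{Freeness by successive splitting}\label{s:freeness}

Throughout this section, $\thh$ is a connected $p$-bimonoid. We decompose
$\thh[I]$ along a composition of $I$, and obtain the main theorem by summing
over compositions.

\subsection{Splitting along a composition}\label{ss:split}

Let $F=(I_1,\dots,I_r)$ be a composition of a nonempty set $I$. For
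$1\leq j\leq r$, put
\[
F_j:=(I_1,\dots,I_j),\qquad S_j:=I_1\cup\dots\cup I_j,\qquad
T_j:=I\setminus S_j.
\]
The \emph{cuts} of $F$ are the pairs $(S_j,T_j)$ with $j<r$. Define
\begin{equation}\label{e:P}
P(F):=\{x\in\thh[I]\mid
\Delta_{S,T}(x)=0\text{ for every cut $(S,T)$ of $F$}\}.
\end{equation}
In particular, $P(F)=\thh[I]$ when $F$ has one block.

\begin{lemma}\label{l:split}
The product of $\thh$ gives an isomorphism
\[
\bigoplus_{j=1}^r P(F_j)\otimes\thh[T_j]\longrightarrow\thh[I].
\]
\end{lemma}

\begin{proof}
Abbreviate $\mu_j:=\mu_{S_j,T_j}$ and $\Delta_j:=\Delta_{S_j,T_j}$, and let
\[
W_j:=P(F_j)\otimes\thh[T_j]
\qand
K_j:=\bigcap_{i<j}\ker\Delta_i.
\]
Then $\thh[I]=K_1\supseteq K_2\supseteq\dots\supseteq K_{r+1}=0$, the last
equality because $\Delta_r=\Delta_{I,\emptyset}$ is injective.

Fix $j\leq r$. Tensoring over a field is exact, so $W_j$ is the common
kernel of the maps $\Delta_{S_i,S_j\setminus S_i}\otimes\id$, $i<j$, on
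$\thh[S_j]\otimes\thh[T_j]$. For $i<j$ and
$(A,B,C)=(S_i,S_j\setminus S_i,T_j)$, identities~\eqref{e:coass}
and~\eqref{e:linear} are
\[
(\Delta_{A,B}\otimes\id)\,\Delta_j=(\id\otimes\Delta_{B,C})\,\Delta_i
\qand
\Delta_i\,\mu_j=(\id\otimes\mu_{B,C})(\Delta_{A,B}\otimes\id).
\]
The first shows that $\Delta_j$ maps $K_j$ into $W_j$, and the second that
$\mu_j$ maps $W_j$ into $K_j$. By~\eqref{e:inverse}, $\mu_j$ is a right
inverse of $\Delta_j:K_j\to W_j$, whose kernel is $K_{j+1}$. Therefore
$\mu_j$ is injective and
\[
K_j=\mu_j(W_j)\oplus K_{j+1}.
\]
These equalities for $j=1,\dots,r$ prove the lemma.
\end{proof}

\begin{example}\label{eg:L}
Let $\thh=\wL$ be the Hopf monoid of linear orders, in which the product
concatenates and the coproduct restricts. For $F=(\{1\},\{2\},\{3\})$, the
three summands of $\wL[\{1,2,3\}]$ have bases
\[
\{123,\ 132\},\qquad \{123-213\},
\]
and
\[
\{132-312,\ \ 213-231,\ \ 123-132-213+321\}.
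\]
The last of these spans $P(F)$.
\end{example}

\subsection{A basis for the Hadamard product}\label{ss:basis}

\begin{theorem}\label{t:basis}
For any positive species $\tq$, the monoid $\thh\times\Tc(\tq)$ is free. A
basis is given by $\tb[\emptyset]:=0$ and, for nonempty $I$,
\[
\tb[I]:=\bigoplus_{F\vDash I}P(F)\otimes\tq(F).
\]
\end{theorem}

\begin{proof}
Let $\tm:=\thh\times\Tc(\tq)$, so that
$\tm[I]=\bigoplus_{F\vDash I}\thh[I]\otimes\tq(F)$. By naturality of the
coproduct, a bijection $\sigma$ carries $P(F)$ to $P(\sigma(F))$. Hence
$\tb$ is a subspecies of $\tm$.

The domain of~\eqref{e:first} is the direct sum of the spaces
\[
\bigl(P(G)\otimes\tq(G)\bigr)\otimes\bigl(\thh[T]\otimes\tq(H)\bigr)
\cong\bigl(P(G)\otimes\thh[T]\bigr)\otimes\tq(G\cdot H),
\]
over $I=S\sqcup T$ with $S\neq\emptyset$, $G\vDash S$ and $H\vDash T$. On
such a space, the product of $\tm$ is $\mu_{S,T}\otimes\id$. The summands
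for which $G\cdot H$ equals a given $F=(I_1,\dots,I_r)$ correspond to
$G=F_1,\dots,F_r$. Thus~\eqref{e:first} is the direct sum, over
$F\vDash I$, of the isomorphism of Lemma~\ref{l:split} tensored with the
identity of $\tq(F)$. Lemma~\ref{l:criterion} now applies.
\end{proof}

We arrive at the theorem of Aguiar and Mahajan~\cite[Theorem~3.2]{AM14}.

\begin{theorem}\label{t:freeness}
Let $p,q\in\Kb$. If $\thh$ is a connected $p$-Hopf monoid and $\tk$ is a
$q$-Hopf monoid whose underlying monoid is free, then $\thh\times\tk$ is a
connected $pq$-Hopf monoid whose underlying monoid is free.
\end{theorem}

\begin{proof}
Choose an isomorphism of monoids $\tk\cong\Tc(\tq)$ with $\tq$ positive.
Then $\tk$ is connected, and $\thh\times\tk$ is a connected $pq$-Hopf
monoid by Proposition~\ref{p:hadamard}. As a monoid it is isomorphic to
$\thh\times\Tc(\tq)$, which is free by Theorem~\ref{t:basis}.
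\end{proof}

\begin{remark}
Apart from the monoid axioms and naturality, the proof of
Theorem~\ref{t:basis} uses only~\eqref{e:coass}, \eqref{e:linear} and
$\Delta_{I,\emptyset}(x)=x\otimes1$. It therefore holds for any connected
monoid equipped with natural maps $\Delta_{S,T}$ that have these three
properties.
\end{remark}

\subsection{Comparison with the Loday--Ronco approach}\label{ss:comparison}

Let $\Tc_0(\tq)$ be the monoid $\Tc(\tq)$ with the deconcatenation
coproduct. For nonempty $S$ and $T$, its component $\Delta_{S,T}$ is the
identification $\tq(G\cdot H)\cong\tq(G)\otimes\tq(H)$ when $G\vDash S$ and
$H\vDash T$, and is zero on the remaining summands. This is a $0$-Hopf
monoid \cite[Sections~2.3 and~2.5]{AM14}. The species $\tb$ of
Theorem~\ref{t:basis} is the primitive part of $\thh\times\Tc_0(\tq)$, so it
is the basis which the proof in~\cite{AM14} also produces. The difference
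lies in how one shows that it is a basis.

After checking that $\thh\times\Tc_0(\tq)$ is a $0$-Hopf monoid, the earlier
proof relies on the argument of Loday and Ronco
\cite[Proposition~2.5 and Theorem~2.6]{LR}. This introduces the operator
\[
e=\sum_{n\geq1}(-1)^{n-1}(\id-u)^{*n},
\]
proves by one induction that $e$ takes primitive values and by another that
it annihilates products, and then builds the inverse of
$\Tc(\tb)\to\thh\times\Tc_0(\tq)$ out of $e$ and the iterated coproducts.
Foissy~\cite[Section~1.2]{Foi} obtains the two properties of $e$ from
computations with the antipode in two auxiliary convolution algebras. Both
arguments use the mirror image of~\eqref{e:linear} as well
as~\eqref{e:linear} itself. For the extension of rigidity to hyperplane
arrangements, see~\cite[Chapter~13]{AM20}.

Lemma~\ref{l:split} replaces all of these steps by the two inclusions
$\Delta_j(K_j)\subseteq W_j$ and $\mu_j(W_j)\subseteq K_j$, each an axiom
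applied once. The cuts of a composition are nested, so they can be handled
one at a time, and no cancellation has to be tracked. Convolution has
entered only in Proposition~\ref{p:hadamard}, which plays no part in
freeness.

The general principle that a right linear coaction forces a module to be
free is that of the fundamental theorem of Hopf modules~\cite{LS}.
Lemma~\ref{l:split} is in this spirit, although it does not use that
theorem.

\section{Two consequences}\label{s:cons}

The results of this section are due to Aguiar and Mahajan, who prove each
by a separate argument. Both follow from the description~\eqref{e:P}.

\subsection{The case of two free factors}\label{ss:two}

\begin{corollary}[{\cite[Theorem~3.8]{AM14}}]\label{c:two}
For positive species $\tp$ and $\tq$, the monoid $\Tc(\tp)\times\Tc(\tq)$
has a basis whose component on a nonempty set $I$ is
\[
\bigoplus\tp(G)\otimes\tq(F),
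\]
the sum being over the pairs $G,F\vDash I$ with no common cut.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:basis} to $\thh=\Tc_0(\tp)$. For nonempty $S$ and $T$,
the map $\Delta_{S,T}$ is zero on $\tp(G)$ if $(S,T)$ is not a cut of $G$,
and is injective on the sum of the other summands. Hence $P(F)$ is the sum
of the $\tp(G)$ for which $G$ shares no cut with $F$.
\end{proof}

\subsection{The Boolean transform of the dimension sequence}\label{ss:boolean}

Let $\thh$ be a connected $p$-Hopf monoid with finite-dimensional
components, and put
\[
a_n:=\dim\thh[\{1,\dots,n\}]\quad(n\geq0),\qquad
b_n:=\dim P\bigl(\{1\},\dots,\{n\}\bigr)\quad(n\geq1).
\]

\begin{corollary}[{\cite[Theorem~4.4]{AM14}}]\label{c:boolean}
We have
\[
1-\frac{1}{\sum_{n\geq0}a_nx^n}=\sum_{n\geq1}b_nx^n.
\]
In particular, the coefficients of the left hand side, which form the
Boolean transform of $(a_n)$, are nonnegative integers.
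\end{corollary}

\begin{proof}
Take dimensions in Lemma~\ref{l:split} for $F=(\{1\},\dots,\{n\})$. This
gives $a_n=\sum_{j=1}^n b_j\,a_{n-j}$ for $n\geq1$. Since $a_0=1$, these
relations are equivalent to the stated identity.
\end{proof}

For $\wL$, Example~\ref{eg:L} gives $b_1=1$, $b_2=1$ and $b_3=3$.

\end{document}
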